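\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\CF}{\mathit{CF}}
\newcommand{\HF}{\mathit{HF}}
\newcommand{\CFK}{\mathit{CFK}}
\newcommand{\cCFK}{\mathcal{CFK}}
\newcommand{\dl}{\underline{d}}
\newcommand{\du}{\overline{d}}
\newcommand{\Vu}{\overline{V}_0}
\newcommand{\rev}{\mathrm{rev}}
\DeclareMathOperator{\lk}{lk}
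\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\title[Satellite operators of even winding number]{Satellite operators of even winding number and involutive Heegaard Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that no satellite operator of non-zero even winding number is a homomorphism of the smooth concordance group. This settles a conjecture of Hedden for these winding numbers. We also prove the rank expansion conjecture of Hedden and Pinz\'on-Caicedo for every pattern whose meridian lifts to curves of non-zero linking number in the branched double cover. The proofs compare branched covers of a satellite with Dehn surgeries on its companion, to which the ordinary and involutive surgery formulas apply.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

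A knot $P\subset S^1\times D^2$, called a \emph{pattern}, determines a self-map $K\mapsto P(K)$ of the smooth concordance group $\cC$. These \emph{satellite operators} are among the main sources of examples in concordance. The following two conjectures predict that they almost never respect the group law. We say that $P$ is \emph{rank-expanding along $K$} if the knots $P(nK)$, $n\in \Z$, span a subgroup of $\cC$ of infinite rank.

\begin{conj}[Hedden; see \cite{Mil}]\label{conj:Hedden}
The only homomorphisms $\cC\to\cC$ induced by patterns are the zero map, the identity, and reversal.
\end{conj}

\begin{conj}[{\cite[Conjecture 4]{HPC}}]\label{conj:HPC}
Every non-constant satellite operator of winding number zero is rank-expanding along some knot.
\end{conj}

Involutive Heegaard Floer homology, introduced by Hendricks and Manolescu \cite{HM}, refines the correction term $d$ of a spin rational homology sphere to a triple $\dl\le d\le\du$. Hendricks, Hom, Stoffregen and Zemke \cite{HHSZ} computed these invariants for rational surgeries on knots in $S^3$. In this paper we transfer such surgery formulas, up to bounded error, to branched covers of arbitrary satellites. Our first application is the following case of Conjecture~\ref{conj:Hedden}:

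\begin{thm}\label{thm:even}
A pattern whose winding number is even and non-zero does not induce a homomorphism of $\cC$.
\end{thm}

\subsection{Linking numbers and homomorphisms}

Let $P$ have winding number $w$, and let $\eta\subset S^3\setminus P(U)$ be the meridian of the solid torus. Suppose $m>1$ is a prime power dividing $w$; if $w=0$, any prime power is allowed. Then $\eta$ has $m$ lifts $\eta_1,\dots,\eta_m$ to the $m$-fold cyclic branched cover $\Sigma_m(P(U))$, which is a rational homology sphere. Set
\[
\ell_m(P):=\sum_{j=2}^m\lk(\eta_1,\eta_j)\in\Q .
\]

\begin{thm}\label{thm:linking}
If $\ell_m(P)\neq 0$ for some prime power $m$ dividing $w$, then $P$ does not induce a homomorphism of $\cC$. In fact, it is not a homomorphism on the subgroup generated by the torus knots $T_{a,a+1}$.
\end{thm}

Theorem~\ref{thm:even} follows from Theorem~\ref{thm:linking}, because $\ell_m(P)\neq0$ when $w\neq 0$ is even and $m$ is the largest power of $2$ dividing $w$ (Lemma~\ref{lem:parity}).

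Miller \cite{Mil} gave a Casson--Gordon obstruction to being a homomorphism, which requires the lifts $\eta_j$ to be homologically essential. Lidman, Miller and Pinz\'on-Caicedo \cite{LMP} used correction terms to treat patterns for which the linking numbers $\lk(\eta_i,\eta_j)$ all have the same sign and are not all zero. Building on this, Johanningsmeier, Kim and Miller \cite{JKM} proved Conjecture~\ref{conj:Hedden} when $w$ is even and not divisible by $8$. To our knowledge, this was the best previous result for even winding numbers. In general the linking numbers have mixed signs and the linking matrix of the lifts is indefinite. Theorem~\ref{thm:linking} needs no hypothesis on the signs, or on the homology classes of the lifts.

\subsection{Rank expansion}

Hedden and Pinz\'on-Caicedo \cite[Theorem 3]{HPC} used instantons to show that a pattern with $w=0$ and $\ell_2(P)\ne0$ has image of infinite rank. We prove Conjecture~\ref{conj:HPC} under the same hypothesis.

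\begin{thm}\label{thm:rank}
Suppose that $w$ is even, possibly zero, and that $\ell_2(P)\neq0$. Then $P$ is rank-expanding along $T_{2,5}$.
\end{thm}

\begin{cor}\label{cor:rank}
Every pattern with $w\equiv 2\pmod 4$ is rank-expanding along $T_{2,5}$.
\end{cor}

The closest earlier result is due to Dai, Hedden, Mallick and Stoffregen \cite[Theorem 1.7]{DHMS}. They proved rank expansion, along many companions, for patterns with non-zero linking number which can be unknotted by one proper rational tangle replacement. That hypothesis makes $\Sigma_2(P(K))$ a surgery on a knot in $S^3$, so that \cite{HHSZ} applies directly. Theorem~\ref{thm:rank} removes it.

\begin{rem}
Our methods give no information when all of the numbers $\ell_m(P)$ vanish, or when $w=\pm1$. We do not settle the two conjectures for such patterns.
\end{rem}

\subsection{Comparing branched covers with surgeries}

The formula of \cite{HHSZ} shows that, for odd $p$ and positive $p/q$, the way in which $\du(S^3_{p/q}(K))$ depends on $K$ is governed by the parity of $q$ and not by the size of $p/q$. So little is lost by trapping a manifold between two surgeries whose denominators have the same parity. We trap $\Sigma_m(P(K))$ in this way using semi-definite spin cobordisms with one extra boundary component, which does not depend on $K$. The spin condition is exactly a condition on the parity of $q$. Definite cobordisms from branched covers of satellites to surgeries appear in \cite{HK,HPC}, and the use of bounded-error estimates for $d$ in this problem is due to \cite{LMP}.

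Theorem~\ref{thm:rank} uses the involutive surgery formula in an essential way. Theorem~\ref{thm:linking} uses only the resulting estimates for $d$, applied to linear combinations of torus knots whose $\Upsilon$-functions are nearly disjointly supported.

\subsection{Organization}
Section~\ref{sec:background} collects the Floer-theoretic input. In Section~\ref{sec:comparison} we construct the cobordisms, and in Section~\ref{sec:covers} we apply them to branched covers. Theorem~\ref{thm:rank} is proven in Section~\ref{sec:rank}, and Theorems~\ref{thm:even} and~\ref{thm:linking} in Section~\ref{sec:hom}.

\section{Involutive correction terms}\label{sec:background}

\subsection{3-manifolds}

We work over $\F=\Z/2$, with gradings shifted so that $\HF^-(S^3)=\F[U]$ is generated in grading $0$. For a closed spin 3-manifold $Y$, let $(\CF^-(Y),\iota)$ be the complex of the associated $\mathrm{Spin}^c$ structure, with its homotopy involution. On homology, maps induced by spin cobordisms commute with $\iota$ \cite[Proposition 4.9]{HM}. Connected sum corresponds to tensor product, with involution $\iota\otimes\iota$ \cite[Theorem 1.1]{HMZ}.

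Suppose $Y$ is a spin rational homology sphere. Then $d(Y)\in\frac14\Z$ is the maximal grading of a homogeneous non-torsion class in $\HF^-(Y)$, and $\dl(Y)$ is the maximal grading of such a class which is fixed by $\iota$ \cite[Lemma 2.12]{HMZ}. Also $\du(Y)=-\dl(-Y)$. All three are invariants of $\Z/2$-homology cobordism \cite{HM}. By \cite[Proposition 1.3]{HMZ},
\begin{equation}\label{eq:sum}
\dl(Y\#Y')\ge\dl(Y)+\dl(Y')\quad\text{and}\quad \du(Y\#Y')\ge\du(Y)+\dl(Y').
\end{equation}
We write $Y'-Y$ for $Y'\#(-Y)$. If $\dl(Y'-Y)\ge -C$, then $d(Y')\ge d(Y)-C$. If moreover $Y$ and $Y'$ are $\Z/2$-homology spheres, then $\du(Y')\ge\du(Y)-C$, by \eqref{eq:sum} applied to $Y\#(Y'-Y)$.

\begin{lem}\label{lem:torsion}
Given $\Z/2$-homology spheres $Z_1,\dots,Z_k$, the quantity $\du(Z)-d(Z)$ is bounded as $Z$ ranges over connected sums of copies of the $\pm Z_i$.
\end{lem}
\begin{proof}
Choose $j$ so that $U^j$ kills the torsion of each $\HF^-(\pm Z_i)$. By the K\"unneth formula, it kills the torsion of $\HF^-(-Z)$. If $x\in\HF^-(-Z)$ is non-torsion of grading $d(-Z)$, then $x+\iota x$ is torsion, so $U^jx$ is fixed by $\iota$. Hence $\du(Z)-d(Z)=d(-Z)-\dl(-Z)\le 2j$.
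\end{proof}

\subsection{Surgeries on knots}

Throughout, slopes $r=p/q$ are in lowest terms with $p$ odd, so that $S^3_r(K)$ has a unique spin structure. The formula of Ni and Wu \cite[Proposition 1.6]{NW}, with the inequalities $V_0-s\le V_s\le V_0$ for $s\geq 0$ \cite{Ras}, shows that for $r>0$
\begin{equation}\label{eq:NW}
d(S^3_r(K))=-2V_0(K)+O(1)\quad\text{and}\quad d(S^3_{-r}(K))=2V_0(-K)+O(1),
\end{equation}
where the errors are bounded in terms of $r$ alone. The involutive counterpart is as follows.

\begin{thm}[{\cite[Proposition 1.7]{HHSZ}}]\label{thm:HHSZ}
If $p,q>0$ and $p$ is odd, then
\[
\du(S^3_{p/q}(K))-d(S^3_{p/q}(U))=
\begin{cases}0&\text{if $q$ is even,}\\ -2\Vu(K)&\text{if $q$ is odd.}\end{cases}
\]
\end{thm}

We need one computation, which can also be extracted from \cite[Section 8]{HM}.

\begin{lem}\label{lem:thin}
Let $J=2nT_{2,5}$ with $n\ge1$. Then $V_0(J)=2n$, $V_0(-J)=0$, and $\Vu(-J)\le 1-2n$.
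\end{lem}
\begin{proof}
Inside $\CFK^\infty(J)$, consider the subcomplexes $B=\{i\le0\}$, $\tilde B=\{j\le 0\}$ and $A_0=B\cap\tilde B$. The knot $J$ is alternating with $\tau=4n$, so $\CFK^\infty(J)$ is the direct sum of $\CFK^\infty(T_{2,8n+1})$ and squares of side length one \cite{Pet}. This gives the values of $V_0$, and shows that $U$ kills the torsion of $H_*(A_0)$.

The complex $(B+\tilde B,\iota_K)$ is dual to $(A_0(-J),\iota_K)$, so $2\Vu(-J)=\dl(B+\tilde B)$; see \cite[Theorem 1.6 and Section 3.7]{HHSZ}. Let $x$ and $\tilde x$ be the images in $H_*(B+\tilde B)$ of the generators of $H_*(B)\cong H_*(\tilde B)\cong\F[U]$. They lie in grading $0$ and are exchanged by $\iota_K$. By the Mayer--Vietoris sequence, they generate a submodule with the single relation $U^{2n}(x+\tilde x)=0$, and the quotient by this submodule is killed by $U$. Let $z$ be a non-torsion class of grading $-2k$ which is fixed by $\iota_K$. Then $Uz$ is $U^{k+1}x$ or $U^{k+1}\tilde x$, so $U^{k+1}(x+\tilde x)=0$. Hence $k\ge 2n-1$.
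\end{proof}

\subsection{Spin 4-manifolds with an extra boundary component}

\begin{lem}\label{lem:filling}
Let $N$ be a closed, connected, spin 3-manifold with $b_1(N)\le1$. There is a constant $C(N)$ with the following property. If $X$ is a compact, connected, spin 4-manifold with $b_1(X)=b_2^+(X)=0$, whose boundary is the disjoint union of $N$ and rational homology spheres $Z_1,\dots,Z_k$, then
\[
\dl(Z_1\#\cdots\#Z_k)\ge -C(N).
\]
If $N=-S^3_0(L)$, where $L$ or $-L$ is an L-space knot, then we may take $C(N)=2V_0(L)$.
\end{lem}
\begin{proof}
Put $Z=Z_1\#\cdots\#Z_k$. Removing a ball and neighborhoods of $k$ arcs turns $X$ into a spin cobordism from $S^3$ to $Z\#N$. Let $y\in \HF^-(Z\#N)$ be the image of $1$. It is fixed by $\iota$, and its grading is $b_2^-(X)/4-b_1(N)/2$. Since $b_1(N)\le 1$, the manifold $Z\#N$ has standard $\HF^\infty$ \cite[Theorem 10.1]{OSabs}. As shown in the proofs of \cite[Theorems 9.6 and 9.15]{OSabs}, the class $y$ is therefore non-torsion, and in $\HF^\infty$ it generates the bottom tower, that is, the kernel of the action of $H_1$.

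The group $U^{-1}\HF^-(N)$ has dimension at most one in each grading, so $\iota$ acts on it trivially. Choose a homogeneous $\F[U]$-linear chain map $g\colon\CF^-(N)\to\F[U]$ which is non-zero on the bottom tower. Then $g+g\iota$ is null-homotopic after inverting $U$. After multiplying $g$ by a power of $U$, we may assume $g\iota\simeq g$. Now $(1\otimes g)(y)\in\HF^-(Z)$ is non-torsion and fixed by $\iota$. Hence
\[
\dl(Z)\ge -b_1(N)/2+\deg g,
\]
and the right side depends only on $N$.

Suppose $N=-S^3_0(L)$ as in the statement. For an L-space knot, the mapping cone for $0$-surgery \cite[Section 4.8]{OSint} is the cone of $U^{V_0}+U^{V_0}=0$ on $\F[U]$. By this and duality, $\CF^-(N)\simeq\F[U]\oplus\F[U]$ with zero differential. The two generators have gradings of different parity, so $\iota$ is the identity. The bottom generator has grading $-\frac12+2V_0(L)$ by \cite[Proposition 4.12]{OSabs}. Projection onto it is a map $g$ of degree $\frac12-2V_0(L)$, which gives $\dl(Z)\ge-2V_0(L)$.
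\end{proof}

\section{Comparing infections}\label{sec:comparison}

\subsection{Infection along spin links}

Write $X_K$ for the exterior of a knot $K\subset S^3$, with meridian $\mu_K$ and Seifert longitude $\lambda_K$. A spin structure on a torus $T$ is encoded by a function $\kappa\colon H_1(T;\Z/2)\to\Z/2$ with $\kappa(x+y)=\kappa(x)+\kappa(y)+x\cdot y$, which vanishes on an embedded curve exactly when the induced spin structure on that curve bounds. A spin structure on $\partial X_K$ extends over $X_K$ if and only if $\kappa(\lambda_K)=0$, and then it extends uniquely.

\begin{define}
A \emph{spin link} $(Y,\eta)$ consists of a finite disjoint union $Y$ of spin rational homology spheres, and an oriented, framed link $\eta=\eta_1\cup\dots\cup\eta_m$ meeting every component of $Y$. Let $A$ be the exterior of $\eta$, and let $\mu_i,f_i\subset\partial A$ be the meridian and the framing curve of $\eta_i$.
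\begin{enumerate}
\item The \emph{linking matrix} $\Lambda$ is the symmetric matrix with $f_i=\sum_j\Lambda_{ij}\mu_j$ in $H_1(A;\Q)$.
\item The \emph{parities} are the values $\epsilon_i=\kappa(f_i)\in\Z/2$.
\item The \emph{infection} $Y(K)$ is obtained by gluing a copy of $X_K$ to each boundary torus of $A$, with $\mu_K=f_i$ and $\lambda_K=\mu_i$.
\end{enumerate}
\end{define}

The manifolds $Y(K)$ and $Y=Y(U)$ have the same homology, and their spin structures correspond bijectively by restriction to $A$. When we take correction terms of a disconnected manifold, we mean those of the connected sum of its components.

\begin{example}\label{ex:models}
Let $r=p/q$ with $p$ odd, and let $Y=S^3_r(U)$. On $\partial X_U$ we have $\kappa(\lambda_U)=\kappa(p\mu_U+q\lambda_U)=0$, so $\kappa(\mu_U)\equiv q\pmod 2$.
\begin{enumerate}
\item If $\eta$ is a $0$-framed meridian of $U$, then $Y(K)=S^3_r(K)$, $\Lambda=(-1/r)$, and $\epsilon_1\equiv q$.
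\item If $\eta$ consists of two parallel $0$-framed meridians with opposite orientations, then $Y(K)=S^3_r(K\#K^{\rev})$, $\Lambda=-Q/r$, and $\epsilon_1\equiv\epsilon_2\equiv q$. Here
\[
Q:=\begin{pmatrix}1&-1\\-1&1\end{pmatrix}.
\]
\end{enumerate}
The slopes realizing either parity are dense in $\R$.
\end{example}

\subsection{A cobordism with three ends}

We use the 4-manifold underlying Wall's non-additivity theorem \cite{Wall}. Suppose $A$, $A'$ and $B$ are compact, oriented 3-manifolds with $\partial A=\partial A'=-\partial B=T$. Put $M=A\cup_T-A'$ and
\begin{equation}\label{eq:X}
X=(M\times[0,1])\cup(B\times[-1,1]),
\end{equation}
where $\partial B\times[-1,1]$ is glued to a bicollar of $T$ in $M\times\{1\}$. We orient $X$ so that
\[
\partial X=M\sqcup(A'\cup B)\sqcup-(A\cup B).
\]
Spin structures on $A$, $A'$ and $B$ which agree along $T$ glue to a spin structure on $X$. By excision, $H_*(X,M)\cong H_*(B,T)$.

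\begin{prop}\label{prop:compare}
Let $(Y,\eta)$ and $(Y',\eta')$ be $m$-component spin links with the same parities, and assume that $Y$ or $Y'$ is connected. Suppose that $\Lambda'-\Lambda$ is positive semi-definite, with kernel of dimension at most one. Then there is a constant $C$ such that, for every knot $K$,
\[
\dl\big(Y'(K)-Y(K)\big)\ge-C.
\]
\end{prop}
\begin{proof}
Let $A$ and $A'$ be the two link exteriors, with boundaries identified by matching the curves $\mu_i$ and $f_i$. Let $B$ consist of $m$ copies of $X_K$, and form $X$ as in \eqref{eq:X}. Since the parities agree, $X$ is spin. Its boundary is $M\sqcup Y'(K)\sqcup-Y(K)$, and the connected spin manifold $M$ does not depend on $K$.

We compute with rational coefficients. Put $D=\Lambda'-\Lambda$, and let $G$ be the graph dual to $T$ in $M$. The Mayer--Vietoris sequence gives
\[
0\to\Q^m/\im D\to H_1(M)\to H_1(G)\to0,
\]
where the first term is generated by the $\mu_j$. We have $H_1(B,T)=0$, and $H_2(B,T)$ has a basis of Seifert surfaces $F_j$ with $\partial F_j=\mu_j$. Consider the exact sequence
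\[
H_2(M)\to H_2(X)\to H_2(B,T)\to H_1(M)\to H_1(X)\to0 .
\]
It shows that $H_1(X)\cong H_1(G)$. It also shows that $H_2(X)$ is spanned by the image of $H_2(M)$, which pairs trivially with all classes, together with the classes
\[
e_i=\sum_jD_{ij}F_j-S_i+S_i'.
\]
Here $S_i\subset A$ and $S_i'\subset A'$ are 2-chains with $\partial S_i=f_i-\sum_j\Lambda_{ij}\mu_j$ and $\partial S'_i=f_i-\sum_j\Lambda'_{ij}\mu_j$.

To compute $e_i\cdot e_k$, move the surfaces $F_j$ in $e_k$ along the $[-1,1]$ factor, so that their boundaries become push-offs $\mu_j^+\subset A$. Place the chain $S_i'-S_i$ in $M\times\{2/3\}$ and the corresponding chain of $e_k$ in $M\times\{1/3\}$, joined to the Seifert surfaces by vertical annuli. The only intersections occur where the annuli $\mu_j^+\times[1/3,1]$ cross $S_i$. Up to sign, $\mu_j^+\cdot S_i$ is the intersection number of $\mu_j$ and $f_i$ in $T$. Hence $e_i\cdot e_k=\sigma D_{ik}$, where $\sigma=\pm1$ depends only on orientation conventions.

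To find $\sigma$, run this calculation with $\eta$ and $\eta'$ equal to the unknot in $S^3$, framed by $0$ and $1$. Then $M=Y(K)=S^3$ and $Y'(K)=S^3_{-1}(K)$. If $\sigma$ were $+1$, then $S^3_{-1}(K)$ would bound a positive definite manifold, so $d(S^3_{-1}(K))\le0$ for all $K$ \cite[Theorem 9.6]{OSabs}. This fails for the left-handed trefoil. Thus $\sigma=-1$, and in general $b_2^+(X)=0$.

Finally, attach 2-handles to $X$ along a link in $M$ which maps to a basis of $H_1(G)$, with framings chosen so that the spin structure extends. This kills $H_1(X)$ and leaves $H_2(X)$ unchanged. It replaces $M$ by a spin manifold $N$ which is independent of $K$ and has $b_1(N)=\dim\ker D\le1$. Now apply Lemma~\ref{lem:filling}.
\end{proof}

\subsection{Changing the companion}

The same construction gives an estimate with no error term.

\begin{prop}\label{prop:sharp}
Let $(Y,\eta)$ be an $m$-component spin link in a $\Z/2$-homology sphere, and suppose that $L$ or $-L$ is an L-space knot. Then, for every knot $K$,
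\[
\dl\big(Y(K\#L)-Y(K)\big)\ge-2mV_0(L).
\]
\end{prop}
\begin{proof}
We obtain $Y(K\#L)$ from $Y(K)$ by infecting by $L$ along a meridian in each of the $m$ copies of $X_K$. By \eqref{eq:sum}, it suffices to show that $\dl(Z(L)-Z)\ge-2V_0(L)$ whenever $Z(L)$ is the infection of a $\Z/2$-homology sphere $Z$ along one framed knot $\gamma$.

Form $X$ as in \eqref{eq:X}, with $A=X_U$, $A'=X_L$, and $B$ the exterior of $\gamma$. The spin structure on $B$ extends over both $A$ and $A'$, so $X$ is spin. Its boundary is $M\sqcup Z(L)\sqcup-Z$, where $M=-S^3_0(L)$. Rationally, $H_1(B,T)=0$, and $H_2(B,T)$ is generated by a class with boundary $\mu_L+c\lambda_L$ for some $c\in\Q$. This boundary generates $H_1(M;\Q)$. Hence $b_1(X)=0$, and $H_2(M;\Q)$ surjects onto $H_2(X;\Q)$, so the intersection form vanishes. The claim follows from the last sentence of Lemma~\ref{lem:filling}.
\end{proof}

\section{Branched covers of satellites}\label{sec:covers}

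Let $m$ be a prime power dividing the winding number of $P$, and let $Y=\Sigma_m(P(U))$. Give the lifts $\eta_i$ the orientation and framing lifted from the $0$-framed curve $\eta$. The companion exterior lifts to $m$ disjoint copies of itself, so
\[
\Sigma_m(P(K))=Y(K).
\]
The push-off of $\eta$ bounds a disk disjoint from $\eta$. The preimage of this disk shows that each row of the linking matrix $\Lambda$ sums to zero. By cyclic symmetry,
\begin{equation}\label{eq:diag}
\Lambda_{ii}=-\ell_m(P)\quad\text{for all }i.
\end{equation}
Mirroring $P$ changes the sign of $\ell_m(P)$. It conjugates the satellite operator by the automorphism of $\cC$ given by mirroring, which sends each torus knot to its inverse. We may therefore assume $\ell_m(P)>0$ when proving Theorems~\ref{thm:linking} and~\ref{thm:rank}.

\subsection{A parity constraint}

The following extends the parity computations of \cite{JKM} for $m=2$ and $m=4$.

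\begin{lem}\label{lem:parity}
Suppose that $w\neq0$ is even, and that $m$ is the largest power of $2$ dividing $w$. Then $\ell_m(P)$ is a quotient of two odd integers. In particular, it is non-zero.
\end{lem}
\begin{proof}
Since $Y$ is a $\Z/2$-homology sphere, linking numbers in $Y$ have odd denominators, and they reduce modulo $2$ to mod $2$ linking numbers. Let $\tau$ generate the deck group, and put $\sigma=\tau^{m/2}$. We have $\lk(\eta_1,\tau^j\eta_1)=\lk(\eta_1,\tau^{-j}\eta_1)$, so $\ell_m(P)\equiv\lk(\eta_1,\sigma\eta_1)\pmod2$.

The fixed set of $\sigma$ is the branch knot $\tilde P$. It bounds each of the $m$ lifts of a Seifert surface for $P(U)$, and $\eta_1$ meets their union algebraically $w$ times. Hence $\lk(\eta_1,\tilde P)=w/m$ is odd.

Choose an embedded surface $F$, possibly non-orientable, with $\partial F=\eta_1$. We may take $F$ to be transverse to $\tilde P$, to $\sigma\eta_1$ and to $\sigma F$. (At a point of $F\cap\tilde P$, it suffices that the tangent plane of $F$ is not $\sigma$-invariant.) Then $F\cap\sigma F$ is a compact, $\sigma$-invariant 1-manifold with $2\,|F\cap\sigma\eta_1|$ boundary points, so it contains $|F\cap\sigma\eta_1|$ arcs. The fixed points of $\sigma$ on it are the points of $F\cap\tilde P$, which are odd in number. An invariant circle contains $0$ or $2$ of them, an invariant arc contains exactly one, and the remaining components are exchanged in pairs. So the number of arcs is odd, and therefore $\lk(\eta_1,\sigma\eta_1)$ is odd.
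\end{proof}

\subsection{Estimates for the correction terms}

\begin{prop}\label{prop:d-estimate}
Suppose $\ell_m(P)>0$. There is a constant $C$ such that, for every knot $K$ and every spin structure on $\Sigma_m(P(K))$,
\[
-2mV_0(K)-C\le d\big(\Sigma_m(P(K))\big)\le-2V_0(K)+2(m-1)V_0(-K)+C.
\]
\end{prop}
\begin{proof}
There are finitely many spin structures on $Y$, so we may fix one. We compare $(Y,\eta)$ with a disjoint union of $m$ links from Example~\ref{ex:models}(1), whose slopes $r_1,\dots,r_m$ are chosen to match the parities of $(Y,\eta)$. This union has linking matrix $\Lambda'=\diag(-1/r_1,\dots,-1/r_m)$, and its infection is $\bigsqcup_i S^3_{r_i}(K)$.

If all $r_i$ are positive and close to $0$, then $\Lambda-\Lambda'$ is positive definite. Proposition~\ref{prop:compare} and \eqref{eq:NW} give the lower bound.

Next take $r_1>1/\ell_m(P)$. By \eqref{eq:diag}, the first diagonal entry of $\Lambda'-\Lambda$ is positive. If $r_2,\dots,r_m$ are negative and sufficiently close to $0$, then $\Lambda'-\Lambda$ is positive definite. Proposition~\ref{prop:compare} and \eqref{eq:NW} give the upper bound.
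\end{proof}

When $m=2$, the manifold $Y$ has a unique spin structure. It is preserved by the covering involution, so $\eta_1$ and $\eta_2$ have the same parity, which we call $\epsilon$.

\begin{prop}\label{prop:double}
Suppose $\ell_2(P)>0$. There is a constant $C$ such that, for every knot $K$, writing $J=K\#K^{\rev}$, we have
\[
d\big(\Sigma_2(P(K))\big)\le-2V_0(J)+C\quad\text{and}\quad
\du\big(\Sigma_2(P(K))\big)\ge\begin{cases}-C&\text{if }\epsilon=0,\\-2\Vu(J)-C&\text{if }\epsilon=1.\end{cases}
\]
\end{prop}
\begin{proof}
Here $\Lambda=-\ell_2(P)Q$. Choose slopes $0<r_-<1/\ell_2(P)<r_+$ with odd numerators and with denominators congruent to $\epsilon$ modulo $2$. The links of Example~\ref{ex:models}(2) with these slopes have linking matrices $\Lambda_\pm=-Q/r_\pm$. Both $\Lambda_+-\Lambda$ and $\Lambda-\Lambda_-$ are positive multiples of $Q$. By Proposition~\ref{prop:compare}, the numbers
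\[
\dl\big(S^3_{r_+}(J)-Y(K)\big)\quad\text{and}\quad\dl\big(Y(K)-S^3_{r_-}(J)\big)
\]
are bounded below independently of $K$. The first bound and \eqref{eq:NW} give the estimate for $d$. The second bound and Theorem~\ref{thm:HHSZ} give the estimate for $\du$.
\end{proof}

\section{Rank expansion}\label{sec:rank}

Proposition~\ref{prop:double} produces covers for which $\du-d$ is large. To deduce infinite rank, we need this gap to survive under taking multiples, and a bounded error is not good enough for that. We remove the error using Proposition~\ref{prop:sharp}.

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Assume $\ell_2(P)>0$. Let $L=T_{2,5}$ if $\epsilon=0$, and let $L=-T_{2,5}$ if $\epsilon=1$. Put $c=4V_0(L)$, so that $c=4$ in the first case and $c=0$ in the second. For $n\ge1$, set $Y_n=\Sigma_2(P(nL))$. The knot $L$ is reversible, so in both cases Proposition~\ref{prop:double} and Lemma~\ref{lem:thin} give a constant $C$ with
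\begin{equation}\label{eq:growth}
d(Y_n)\le-cn+C\quad\text{and}\quad\du(Y_n)\ge-cn+4n-C.
\end{equation}
By Proposition~\ref{prop:sharp},
\begin{equation}\label{eq:step}
\dl(Y_{n+1}-Y_n)\ge-c.
\end{equation}
Hence the sequence $d(Y_n)+cn$ is non-decreasing. It is bounded above and takes values in $\frac14\Z$, so it is constant for $n\ge n_0$, for some $n_0$.

For $n>n_0$, put $D_n=Y_n-Y_{n_0}$. By \eqref{eq:sum} and \eqref{eq:step},
\[
\dl(D_n)\ge-c(n-n_0)=d(D_n),
\]
so $\dl(D_n)=d(D_n)$. Therefore, for every $k\ge1$, \eqref{eq:sum} gives $\du(kD_n)\ge\du(D_n)+(k-1)d(D_n)$. Using \eqref{eq:sum} once more, and then \eqref{eq:growth}, we obtain
\begin{equation}\label{eq:gap}
\du(kD_n)-d(kD_n)\ge\du(D_n)-d(D_n)\ge4n-C',
\end{equation}
where $C'$ is independent of $n$ and $k$.

Suppose the knots $P(nL)$ span a subgroup of finite rank. The branched double cover is a homomorphism from $\cC$ to the $\Z/2$-homology cobordism group, so the $D_n$ also span a subgroup of finite rank. Choose a maximal linearly independent subset $D_{n_1},\dots,D_{n_s}$. For each $n>n_0$, some positive multiple $kD_n$ is $\Z/2$-homology cobordant to a connected sum of copies of the $\pm D_{n_i}$. By Lemma~\ref{lem:torsion}, $\du(kD_n)-d(kD_n)$ is then bounded independently of $n$. This contradicts \eqref{eq:gap}.
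\end{proof}

Corollary~\ref{cor:rank} follows from Theorem~\ref{thm:rank} and Lemma~\ref{lem:parity}.

\section{Homomorphisms}\label{sec:hom}

Let $\cG\subset\cC$ be the subgroup generated by the torus knots $T_{a,a+1}$, $a\ge2$. We will show that no homomorphism $\cG\to\Q$ satisfies the inequalities of Proposition~\ref{prop:d-estimate}. We use the homomorphism $K\mapsto\Upsilon_K$ of Ozsv\'ath, Stipsicz and Szab\'o \cite{OSS}, and write
\[
\Gamma(K):=\max_{t\in[0,2]}\big(-\Upsilon_K(t)\big)\ge0 .
\]

\subsection{Linear combinations of torus knots}

Let $R=\F[u,v]$, and let $\cCFK(K)$ be the knot Floer complex over $R$. By \cite{OSlens}, $\cCFK(T_{a,a+1})$ is the staircase complex with generators $y_0,\dots,y_{a-1},z_1,\dots,z_{a-1}$ and
\[
\partial y_k=0,\qquad\partial z_k=u^ky_{k-1}+v^{a-k}y_k .
\]
It is a free resolution of a monomial ideal, via $y_k\mapsto u^{\alpha_k}v^{\beta_k}$, where $\alpha_k=\binom{k+1}2$ and $\beta_k=\binom{a-k}2$. By \cite[Proposition 6.3]{OSS},
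\begin{equation}\label{eq:Upsilon}
-\Upsilon_{T_{a,a+1}}(t)=\min_k\big((2-t)\alpha_k+t\beta_k\big)=\min_k\big(k(k+1)+\tfrac12a(a-1-2k)t\big).
\end{equation}

\begin{lem}\label{lem:stable}
If $K\in\cG$, then $2V_0(nK)/n\to\Gamma(K)$ as $n\to\infty$.
\end{lem}
\begin{proof}
For any knot $K$ we have $\Gamma(K)\le2V_0(K)$. Indeed, $\HF^\infty$ is generated in grading $0$ by a cycle of $\CFK^\infty(K)$ supported in $\{i,j\le V_0(K)\}$, and so $\Upsilon_K(t)\ge-2V_0(K)$. As $\Gamma(nK)=n\Gamma(K)$, it now suffices to prove the following. If $K=K_+\#-K_-$, where $K_\pm$ are connected sums of knots $T_{a,a+1}$ with $a\le a_0$, then
\[
V_0(K)\le j:=\lceil\Gamma(K)/2\rceil+a_0 .
\]
Since $\cCFK(K)\simeq\Hom_R(\cCFK(K_-),\cCFK(K_+))$, it is enough to find a homogeneous chain map $\cCFK(K_-)\to\cCFK(K_+)$ of bidegree $(-2j,-2j)$ which is an isomorphism on homology after inverting $uv$. We take $\cCFK(K_\pm)$ to be tensor products of staircases.

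The Newton polygon of $T_{a,a+1}$ is the convex hull of the points $(\alpha_k,\beta_k)$, plus $\R^2_{\ge0}$. Its bounded edges are the steps $(k,-(a-k))$, which occur in order of increasing slope. Let $\Delta_\pm$ be the Minkowski sum of the Newton polygons of the summands of $K_\pm$. By \eqref{eq:Upsilon}, $-\Upsilon_{K_\pm}(t)$ is the minimum of $(2-t)\alpha+t\beta$ over $(\alpha,\beta)\in\Delta_\pm$. These functions determine the polygons, and it follows from the definition of $j$ that
\begin{equation}\label{eq:polygons}
\Delta_-+(j,j)\subset\Delta_++(a_0,a_0).
\end{equation}

List all steps of all summands of $K_+$ in order of increasing slope. Start from the cycle $y_0\otimes\cdots\otimes y_0$ and take the steps one at a time, each time replacing $y_{k-1}$ by $y_k$ in the relevant factor. Each step is spanned by the generator with $z_k$ in that factor and the other factors unchanged. These generators form a staircase subcomplex $S\subset\cCFK(K_+)$, whose inclusion is an isomorphism on homology after inverting $uv$. The complex $S$ resolves a monomial ideal $I$. The exponents of the generators of $I$ run along the boundary of $\Delta_+$ and include all of its vertices. Consecutive ones differ by at most $a_0$ in each coordinate. So $I$ contains every monomial with exponent in $\Delta_++(a_0,a_0)$.

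Multiplying the augmentations of the factors gives a chain map $\cCFK(K_-)\to R$, which is an isomorphism on homology after inverting $uv$. Its image is generated by monomials with exponents in $\Delta_-$. By \eqref{eq:polygons}, its product with $(uv)^j$ takes values in $I$. Since $\cCFK(K_-)$ is a bounded complex of free modules and $S$ resolves $I$, this product lifts to a homogeneous chain map $\cCFK(K_-)\to S$. Composing with the inclusion of $S$ gives the required map.
\end{proof}

\begin{lem}\label{lem:dense}
The rational span of the functions $x\mapsto\Upsilon_K(2x)$, $K\in\cG$, is uniformly dense in the space of continuous even functions on $\R/\Z$ which vanish at $0$.
\end{lem}
\begin{proof}
Let $E$ be the closure of this span, which is a real vector space. Let $b$ be the 1-periodic function with $b(x)=x(1-x)$ on $[0,1]$. Evaluating \eqref{eq:Upsilon} on each interval $[k/a,(k+1)/a]$ gives
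\[
-\Upsilon_{T_{a,a+1}}(2x)=a^2b(x)-b(ax).
\]
Dividing by $a^2$ and letting $a\to\infty$ shows that $b\in E$. Hence $b(ax)\in E$ for all $a\ge1$. The Fourier series of $b$ is $\sum_{k\ge1}(1-\cos2\pi kx)/(\pi k)^2$. By M\"obius inversion,
\[
1-\cos2\pi nx=\pi^2\sum_{k\ge1}\frac{\mu(k)}{k^2}\,b(knx),
\]
and this series converges uniformly. So $E$ contains $1-\cos2\pi nx$ for every $n\geq 1$, and Fej\'er's theorem completes the proof.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:even} and~\ref{thm:linking}}

\begin{proof}[Proof of Theorem~\ref{thm:linking}]
Assume that $\ell_m(P)>0$ and that $P$ is a homomorphism on $\cG$. The $m$-fold branched cover of a knot has a distinguished spin structure, whose correction term is a homomorphism $\cC\to\Q$, by Manolescu--Owens \cite{MO} for $m=2$ and by Jabuka \cite{Jab} in general. Using this spin structure, we obtain a homomorphism
\[
\delta\colon\cG\to\Q,\qquad\delta(K)=d\big(\Sigma_m(P(K))\big).
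\]
Apply Proposition~\ref{prop:d-estimate} to $nK$, divide by $n$, and let $n\to\infty$. By Lemma~\ref{lem:stable},
\begin{equation}\label{eq:sandwich}
-m\,\Gamma(K)\le\delta(K)\le-\Gamma(K)+(m-1)\Gamma(-K)\quad\text{for all }K\in\cG.
\end{equation}

Choose continuous even functions $\varphi_0,\dots,\varphi_m\colon\R/\Z\to[0,1]$ with disjoint supports, each of which vanishes at $0$ and attains the value $1$. Fix $\theta>0$ with $2m(m+1)\theta<1$. By Lemma~\ref{lem:dense}, after clearing denominators, there are an integer $h>0$ and knots $K_0,\dots,K_m\in\cG$ such that
\[
|\Upsilon_{K_i}(2x)+h\varphi_i(x)|\le\theta h\quad\text{for all $x$ and $i$}.
\]
Let $K=K_0\#\cdots\#K_m$. Then
\[
\Gamma(K_i)\ge(1-\theta)h,\qquad\Gamma(-K_i)\le\theta h,\qquad\Gamma(K)\le\big(1+(m+1)\theta\big)h .
\]
We apply the lower bound in \eqref{eq:sandwich} to $K$, and the upper bound to each $K_i$. This gives
\[
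-m\big(1+(m+1)\theta\big)h\le\delta(K)=\sum_{i=0}^m\delta(K_i)\le-(m+1)(1-m\theta)h .
\]
Hence $1\le2m(m+1)\theta$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
Let $m$ be the largest power of $2$ dividing the winding number. Then $\ell_m(P)\ne0$ by Lemma~\ref{lem:parity}, so Theorem~\ref{thm:linking} applies.
\end{proof}

\end{document}
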